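\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ea}{\mathbb{E}}
\newcommand{\eb}{\mathbb{E}^{\mathrm{bir}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathbb{P}^1}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
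\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Fibrations with large equivariant automorphism group]{Fibrations with large equivariant automorphism group: singular fibres and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to C$ be a relatively minimal fibration over a curve, in any characteristic, whose generic fibre is regular with semi-ample canonical class. The last two conditions are automatic if $\dim X\le 3$. We prove that infinitely many automorphisms of $C$ lift to $X$ if and only if $f$ is, over an open subset of $C$, a homogeneous bundle under a one-dimensional algebraic group. Gu proved this for surfaces with smooth general fibre. Here the dimension is arbitrary and the general fibre may be singular. We then complete the classification for surfaces, including the quasi-elliptic ones, and show that minimality can be dropped exactly in dimension two and over $\overline{\mathbb F}_p$.
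\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix an algebraically closed field $\sk$ of characteristic $p\ge0$, and let $f:X\to C$ be a fibration of a projective variety over a curve. Following Gu \cite{Gu}, we consider its equivariant automorphism group
$$\ea(X/C):=\{(\tau,\sigma)\in\Aut_\sk(X)\times\Aut_\sk(C)\mid f\circ\tau=\sigma\circ f\}$$
and the group $\B(X/C)$ of those $\sigma$ which occur. They fit into an exact sequence
$$1\to\Aut_C(X)\to\ea(X/C)\to\B(X/C)\to1.$$
By Blanchard's lemma \cite[Thm.~7.2.1]{Br1}, the connected group $\Aut^0(X)$ acts on $C$ compatibly with $f$. Its image is a connected algebraic group $\B^0(X/C)\subseteq\B(X/C)$.

The finiteness of $\B(X/C)$ plays a role in the work of Prokhorov and Shramov \cite{PS} on complex surfaces. Gu \cite{Gu} showed in all characteristics that a relatively minimal surface fibration of genus $g\ge1$ with infinite $\B(X/C)$ is a product-quotient of a very special kind, provided that its general fibre is smooth. He left aside singular general fibres, and in particular quasi-elliptic fibrations. Since then, surfaces with an action of a connected group have been described by Fong \cite{Fo}, Brion \cite{Br3} and Fong--Maccan \cite{FM}. Stadlmayr \cite{St} has classified rational elliptic and quasi-elliptic surfaces with vector fields for $p\neq2$. These works start from a connected group scheme acting on $X$, whereas an infinite $\B(X/C)$ could come entirely from the discrete part of $\Aut_\sk(X)$.

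In this paper we remove both the smoothness hypothesis and the restriction to surfaces from Gu's theorem.

\begin{Def}\label{Def: fibration}
A \emph{fibration} is a morphism $f:X\to C$ from a normal projective variety of dimension at least two onto a smooth projective curve, such that $f_*\cO_X=\cO_C$ and the generic fibre $X_\eta$ is a regular scheme. It is \emph{relatively minimal} if $X$ is $\mathbb Q$-factorial and terminal and $K_X$ is $f$-nef. It is \emph{good} if moreover $K_{X_\eta}$ is semi-ample.
\end{Def}

Regularity of $X_\eta$ holds whenever $X$ is smooth or is a terminal threefold. If $p>0$, it allows every closed fibre to be singular. For surfaces, the definition gives the usual relatively minimal fibrations of arithmetic genus $g\ge1$. If $\dim X\le3$, every relatively minimal fibration is good, by abundance for surfaces over arbitrary fields \cite{Ta}. Our main result is the following.

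\begin{Thm}[Theorems~\ref{Thm: finite index} \& \ref{Thm: structure}]\label{Thm: main}
Let $f:X\to C$ be a good fibration of any dimension. Then $\B^0(X/C)$ has finite index in $\B(X/C)$. The group $\B(X/C)$ is infinite if and only if there exist
\begin{enumerate}[(a).]
\item a group $G$, equal to $\Ga$, $\Gm$ or an elliptic curve, and a finite subgroup scheme $\Lambda\subseteq G$;
\item a projective variety $F$, possibly singular, with a faithful $\Lambda$-action;
\end{enumerate}
such that, over an open subset $U\simeq G/\Lambda$ of $C$, the fibration is
\begin{equation}\label{equ: product-quotient}
X_U\simeq(F\times G)/\Lambda\stackrel{p_2}{\longrightarrow}G/\Lambda ,
\end{equation}
where $\Lambda$ acts diagonally. In that case, either $C\simeq\p$ and $X$ is ruled, or $U=C$ is an elliptic curve.
\end{Thm}

The theorem thus covers all relatively minimal surfaces and threefolds in all characteristics. From dimension four on, we do not remove the two conditions on $X_\eta$. Semi-ampleness is an instance of the abundance conjecture.

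For surfaces, the theorem leads to normal forms for all relatively minimal fibrations with infinite $\B(X/C)$ (Theorem~\ref{Thm: surfaces}). This finishes the classification begun in \cite{Gu}.

\begin{Thm}[Proposition~\ref{Prop: relative} \& Theorem~\ref{Thm: quasi-elliptic}]
Let $f$ be a relatively minimal surface fibration with singular general fibre. Then $\ea(X/C)$ is infinite if and only if $\B(X/C)$ is. For quasi-elliptic $f$, this happens exactly for the Albanese fibrations of quasi-hyperelliptic surfaces and for the rational surfaces listed in Theorem~\ref{Thm: quasi-elliptic}.
\end{Thm}

We also determine when minimality is needed.

\begin{Thm}[\S~\ref{Sec: non-minimal}]\label{Thm: sharp}
(1). If $X$ is a smooth surface, or if $\sk=\Fb$, then $\B^0(X/C)$ has finite index in $\B(X/C)$ for every fibration. If moreover $\B(X/C)$ is infinite and $X_\eta$ is not ruled, then $f$ has the form \eqref{equ: product-quotient}.

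(2). Over every other algebraically closed field and in every dimension at least three, there is a smooth fibration with $\kappa(X)=0$ and infinite $\B(X/C)$ which is not isotrivial.
\end{Thm}

For $p=0$ we deduce Theorem~\ref{Thm: main} from the isotriviality theorem of Viehweg and Zuo \cite{VZ}. For $p>0$ we show that, on the generic Iitaka fibre, the translates of a polarization by $\ea(X/C)$ fall into finitely many isomorphism classes. Finiteness of this kind is known for abelian varieties \cite{NN} and for complex manifolds with torsion canonical class \cite{Se}. We obtain it by bounding the height of a Hilbert point. The idea of spreading the positivity of one divisor by the Frobenius trace comes from Patakfalvi \cite{Pa} and Patakfalvi--Zdanowicz \cite{PZ}, and we use the regularity of Frobenius push-forwards as in Keeler \cite{Ke}.

\begin{center}{\bf Conventions}\end{center}
\begin{enumerate}[a)]
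\item varieties are integral, and $\Aut^0$ is the reduced identity component of the automorphism scheme;
\item $\ea(X/C)$ is regarded as a subgroup of $\Aut_\sk(X)$, and $X_c$ is the fibre over $c\in C$;
\item $X_\eta$ is \emph{ruled} if $\sk(X)=K'(x)$ with $\sk(C)\subseteq K'$ and $x$ transcendental over $K'$; the generic fibre of a good fibration is not ruled, as it is regular and has a non-zero pluricanonical form;
\item sections of a Weil divisor are regarded as rational functions.
\end{enumerate}

\section{Preliminaries}
\subsection{Pseudo-automorphisms}
Let $X$ be a normal $\mathbb Q$-factorial projective variety with an ample divisor $H$. Let $N^1(X)$ be the lattice of Weil divisors modulo numerical equivalence. A pseudo-automorphism is a birational self-map which is an isomorphism in codimension one. Such maps act on $N^1(X)$ and preserve the pseudo-effective cone.

A map which is an isomorphism in codimension one and takes an ample divisor to an ample divisor is an isomorphism, since it identifies the section rings. Also, $\Aut^0(X)$ has finite index in the group of automorphisms fixing the numerical class of $H$ (cf. \cite[Lem.~2.2]{Br2}).

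\begin{Lem}\label{Lem: key}
Let $\Gamma$ be a group of pseudo-automorphisms of $X$. Let $N\subseteq N^1(X)_{\mathbb R}$ be spanned by effective classes $D$, for each of which there is a $\Gamma$-invariant class $D'$ with $D'-D$ effective. If $\tau^*H-H\in N$ for all $\tau\in\Gamma$, then $\Gamma\cap\Aut^0(X)$ has finite index in $\Gamma$.
\end{Lem}
\begin{proof}
The pseudo-effective cone contains no line. So the classes $v$ with $v$ and $D'-v$ pseudo-effective form a bounded set, and each $D$ has a finite orbit. Hence a subgroup of finite index acts trivially on $N$. For $\tau$ in this subgroup, put $v=\tau^*H-H$. Then $(\tau^j)^*H=H+jv$ is pseudo-effective for all $j\in\Z$, which forces $v=0$. The two facts recalled above finish the proof.
\end{proof}

\subsection{The generic Iitaka fibre}\label{Subsec: Iitaka}
Let $f$ be a good fibration. Let $\eb$ be the group of birational self-maps of $X$ covering an automorphism of $C$. As $X$ is terminal and $K_X$ is $f$-nef, these are pseudo-automorphisms. This is \cite[Thm.~3.52]{KM}, whose proof applies the negativity lemma on the normalized graph and works in every characteristic.

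Let $X_\eta\to Z$ be the contraction defined by the multiples of $K_{X_\eta}$. Let $L$ be the function field of $Z$ and $V$ the generic fibre. Then $V$ is regular and projective over $L$, and $K_V$ is torsion. The field $L$ is algebraically closed in $\sk(X)$ and is preserved by $\eb$. The group $\ea(X/C)$ acts semi-linearly on $V$, while $\Aut_L(V)$ is a subgroup of $\eb$ acting trivially on $C$.

Let $N_v\subseteq N^1(X)_{\mathbb R}$ be the span of the prime divisors which do not meet $V$. It is stable under $\eb$, so for each ample $H$ we get a subgroup
$$\Gamma_H:=\{\tau\in\eb\mid\tau^*H-H\in N_v\}.$$

\begin{Cor}\label{Cor: Gamma}
(1). $\Aut^0(X)$ has finite index in $\Gamma_H$.

(2). Suppose that a connected linear algebraic group $G$ acts on $C$, preserving a dense open subset $U$, and that the action lifts to $X_U$. Then the image of $G$ in $\Aut_\sk(C)$ lies in $\B^0(X/C)$.
\end{Cor}
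\begin{proof}
(1). A prime divisor $D$ not meeting $V$ lies in a fibre of $f$ or over a proper closed subset of $Z$. So $aK_X+bX_c-D$ is an effective class for suitable $a,b\ge0$. The classes $K_X$ and $X_c$ are invariant, and Lemma~\ref{Lem: key} applies.

(2). The group $G$ is generated by copies of $\Ga$ and $\Gm$, so it acts trivially on the divisor class group of $X_U$. Thus $G(\sk)$ maps to $\Gamma_H$. By (1), the closed subgroup $\B^0(X/C)$ contains a finite index subgroup of the image of $G$, and hence the whole image.
\end{proof}

\subsection{The Frobenius trace}\label{Subsec: trace}
Let $\cV$ be a normal variety over $\mathbb F_p$ with function field $\cF$ and canonical divisor $K$. For a power $q$ of $p$, let $\mathrm{Fr}_q$ be the $q$-th power morphism. The iterated Cartier operator (cf. \cite[\S~1.3]{BK}) gives a non-zero additive map $\Tr_q:\cF\to\cF$ with the following properties.
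\begin{enumerate}[(T1)]
\item $\Tr_q(a^q\phi)=a\Tr_q(\phi)$ for $a,\phi\in\cF$.
\item For every Weil divisor $D$, it takes sections of $(1-q)K+qD$ to sections of $D$. Equivalently, it takes sections of $K+qD$ to sections of $K+D$.
\item If a section $w$ of $(1-q)K+D$ vanishes to order less than $q$ at a regular point, then $\Tr_q(w\,\cdot):\mathrm{Fr}_{q*}\cO(-D)\to\cO$ is surjective at that point.
\end{enumerate}
For (T3), note that $\mathrm{Fr}_{q*}\cO$ is free at a regular point, a local equation of $w$ is part of a basis, and the trace generates the dual module over $\mathrm{Fr}_{q*}\cO$.

\section{Fibrations with a large B-automorphism group}
\subsection{Statement of the main results}
\begin{Thm}\label{Thm: finite index}
If $f$ is good, then $\B^0(X/C)$ has finite index in $\B(X/C)$.
\end{Thm}

\begin{Thm}\label{Thm: structure}
Let $f$ be a fibration such that $X_\eta$ is not ruled and $\B^0(X/C)\neq1$. Then $f$ has the form \eqref{equ: product-quotient} with $G\subseteq\Aut^0(X)$. If $G$ is affine, then $C\simeq\p$ and $X$ is ruled. Otherwise $U=C$ is an elliptic curve.
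\end{Thm}

Conversely, a good fibration of the form \eqref{equ: product-quotient} has infinite $\B(X/C)$. This is clear if $G$ is an elliptic curve, and follows from Corollary~\ref{Cor: Gamma}(2) if $G$ is affine. So these two theorems imply Theorem~\ref{Thm: main}. We prove the first in \S\S~\ref{Subsec: p=0}--\ref{Subsec: height} and the second in \S~\ref{Subsec: realization}.

\subsection{Proof of Theorem~\ref{Thm: finite index}, $p=0$}\label{Subsec: p=0}
We may assume that $\B(X/C)$ is infinite. It preserves the open set $U$ over which $f$ is smooth. So $U$ is $\p$, $\mathbb A^1$, $\Gm$ or an elliptic curve.

\begin{Lem}
There is a connected finite \'etale Galois cover $U'\to U$ such that $X\times_CU'\simeq F\times U'$ over $U'$, for some variety $F$.
\end{Lem}
\begin{proof}
By the Lefschetz principle we may take $\sk=\mathbb C$. Consider a fibration of a projective manifold whose general fibre has semi-ample canonical class. By \cite[Thm.~0.1]{VZ}, it is birationally isotrivial if it has at most two singular fibres over $\p$, or none over an elliptic curve. Applying this to a resolution of $X$ which does not change $X_U$, we find birational maps $\phi_c:F_0\dashrightarrow X_c$ from one smooth fibre $F_0$ to almost all the others. They are isomorphisms in codimension one, because the canonical classes are nef.

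Fix an ample $H$ on $X$. Since $N^1(F_0)$ is countable, infinitely many $c$ give the same class $\phi_c^*(H|_{X_c})$. For these $c$, the numerically polarized fibres are all isomorphic to one pair $(F,h)$.

Let $I\to U$ be the scheme of isomorphisms from $(F,h)$ to the polarized fibres. It is of finite type. It is proper by \cite[Thm.~2]{MM}, as the fibres are smooth and not ruled. Hence it is surjective, and all fibres are isomorphic. By \cite{FG}, the family is analytically locally trivial. So $I$ is a torsor under $\Aut(F,h)$, whose identity component $A$ is an abelian variety.

Now $I/A\to U$ is finite \'etale, and $I\to I/A$ is an $A$-torsor over a smooth curve. Its class is killed by some integer $e>0$, so it comes from a torsor under $A[e]$. Thus $I$ acquires a section over a finite \'etale cover of $U$.
\end{proof}

If $U$ is $\p$ or $\mathbb A^1$, then $U'=U$ and all of $\Aut(U)$ lifts to $X_U$. If $U=\Gm$, then $U'=\Gm$, and an element $\zeta$ of the Galois group acts by $(y,s)\mapsto(g_\zeta(s)y,\zeta s)$. The morphism $g_\zeta:\Gm\to\Aut(F)$ is constant, because $\Aut^0(F)$ is an abelian variety. So the action of $\Gm$ on the second factor descends to $X_U$. In these three cases Corollary~\ref{Cor: Gamma}(2) gives $\Aut^0(U)\subseteq\B^0(X/C)$.

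If $U=C$ is elliptic, lift a non-zero vector field on $C$ to $F\times U'$ and average it over the Galois group. The result descends to a vector field on $X$ lifting the given one. Again $\Aut^0(U)\subseteq\B^0(X/C)$. Since $\Aut^0(U)$ has finite index in $\Aut(U)\supseteq\B(X/C)$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{Thm: finite index}, $p>0$}
We use the following proposition, whose proof is postponed to \S~\ref{Subsec: height}.

\begin{Prop}\label{Prop: height}
Let $L$ be an infinite field, finitely generated over $\mathbb F_p$. Let $V$ be a regular projective variety over $L$ of dimension $n\ge1$, with function field $\cF$ and with $\nu K_V\sim0$ for some $\nu>0$. Let $\mathcal S$ be a set of very ample divisors on $V$ such that:
\begin{enumerate}[(i)]
\item all $H\in\mathcal S$ have the same Hilbert polynomial, and $H^i(V,jH)=0$ for $i,j>0$;
\item for each $j>0$ there is a power $q$ of $p$ such that, for all $H\in\mathcal S$, an $L$-basis of $H^0(V,jH)$ is linearly independent over the compositum $L\cF^q$.
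\end{enumerate}
Put $m=(n+1)^2+1$. Then the line bundles $\cO_V(mH)$, $H\in\mathcal S$, lie in finitely many orbits of $\Aut_L(V)$.
\end{Prop}

Return to the notation of \S~\ref{Subsec: Iitaka} and put $\cF=\sk(X)$. If $\dim V=0$, then $\Gamma_H=\eb$ and Corollary~\ref{Cor: Gamma} suffices. So let $\dim V\ge1$.

By Fujita's vanishing theorem \cite{Fu}, we can choose an ample $H$ on $X$ such that every divisor on $V$ numerically equivalent to some $jH|_V$, $j>0$, is very ample and has no higher cohomology. Choose Cartier divisors $D_1,\dots,D_s$ generating $\Pic(X)$ modulo numerical equivalence. For $\tau\in\ea(X/C)$, let $H_\tau$ be an integral combination of the $D_i$ with $H_\tau\equiv\tau^*H$.

\begin{Lem}
The divisors $H_\tau|_V$ are very ample and satisfy (i) and (ii).
\end{Lem}
\begin{proof}
We have $H_\tau=\tau^*H'$ with $H'\equiv H$, and $\tau$ acts semi-linearly on $V$. This gives very ampleness and (i).

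The divisor $2H-H'$ has a non-zero section on $V$. Multiplication by its $j$-th power embeds $H^0(V,jH')$ in $H^0(V,2jH)$. Since $\tau$ preserves $L$ and $L\cF^q$, it suffices to check (ii) for a basis $y_1,\dots,y_r$ of the single space $H^0(V,2jH)$.

The scheme $V\otimes_L\cF$ is irreducible and Cohen--Macaulay. So $\cF\otimes_LH^0(V,2jH)$ injects into its local ring $(R,\mathfrak m)$ at the diagonal point. By Krull's theorem it injects into $R/\mathfrak m^q$ for $q\gg0$. Suppose $\sum a_iy_i=0$ with $a_i\in L\cF^q$. Since $a_i\otimes1-1\otimes a_i\in\mathfrak m^q$, we get $\sum a_i\otimes y_i\in\mathfrak m^q$. Hence all $a_i$ vanish.
\end{proof}

The variety $V$ and the $D_i|_V$ descend to an infinite subfield of $L$ which is finitely generated over $\mathbb F_p$. All hypotheses of Proposition~\ref{Prop: height} descend with them. Therefore there are finitely many $\tau_i\in\ea(X/C)$ such that, for every $\tau\in\ea(X/C)$, we have
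$$\gamma^*(mH_\tau|_V)\sim mH_{\tau_i}|_V\quad\text{for some $i$ and some }\gamma\in\Aut_L(V).$$
Then $\gamma^*\tau^*H-\tau_i^*H\in N_v$, that is, $\tau\gamma\tau_i^{-1}\in\Gamma_H$. As $\gamma$ acts trivially on $C$, Corollary~\ref{Cor: Gamma}(1) shows that finitely many cosets of $\B^0(X/C)$ cover $\B(X/C)$. \qed

\subsection{Heights of Hilbert points}\label{Subsec: height}
We now prove Proposition~\ref{Prop: height}. We embed $V$ by sections with as few poles as possible. If the Hilbert point had large height, a determinant of Wronskian type would give one section with many zeros. The trace would then turn this section into an embedding with fewer poles.

Choose a normal projective variety $\overline S$ over $\mathbb F_p$ with function field $L$, and a polarization defining degrees of divisors. There is a regular open subset $S\subseteq\overline S$, with complement of codimension at least two, over which $V$ extends to a flat projective morphism $\pi:\cV\to S$ with $\cV$ normal. Put $d=\dim\cV$ and $K=K_\cV$. We use two finiteness facts:
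\begin{itemize}
\item $\Pic(S)=\mathrm{Cl}(\overline S)$ is finitely generated (cf. \cite[Ch.~2, \S~7]{La});
\item $S$ has finitely many effective divisors of each degree, and each of them has finitely many sections.
\end{itemize}

Let $H\in\mathcal S$ and $M=mH$. Below, \emph{constant} means independent of $H$, and $A_1,A_2,\dots$ are constant effective divisors on $S$. Choose $A_1$ so that $H^0(S,A_1)$ generates the field $L$, and so that there is a non-zero
$$\theta\in H^0(\cV,\pi^*A_1-\nu K).$$
The latter is possible because $\nu K_V\sim0$.

\medskip
{\bf Step 1: a minimal embedding.}

Call a Weil divisor $\cM$ on $\cV$ with $\cM|_V=M$ \emph{spanning} if $H^0(\cV,\cM)$ spans $H^0(V,M)$ over $L$. Fix one extension $\cM_0$ of $M$, and put $N+1=h^0(V,M)$. The divisor $\cM_0+\pi^*\Theta$ is spanning for $\Theta$ sufficiently ample. Whenever it is spanning, the class $c_1(\pi_*\cO(\cM_0))+(N+1)\Theta$ is effective, so $\deg\Theta$ is bounded below. Minimizing this degree, we obtain a spanning $\cM$ such that
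\begin{equation}\label{equ: minimal}
\cM-\pi^*\Theta\text{ is spanning}\ \Longrightarrow\ \deg\Theta\le0 .
\end{equation}

Choose a basis $x_0,\dots,x_N$ of $H^0(V,M)$ inside $H^0(\cV,\cM)$. It embeds $V$ in $\mathbb P^N_L$ with constant $N$ and constant Hilbert polynomial. By the uniform regularity bound underlying the Hilbert scheme, there is a constant $b\ge1$ such that $V$ is cut out by forms of degree $b$, and the monomials of degree $j$ in the $x_i$ span $H^0(V,jM)$ for all $j\ge b$.

Let $y=(y_1,\dots,y_r)$ be a basis of $H^0(V,bM)$ consisting of monomials. For any $r$-tuple $y'$ of monomials of degree $b$, write
$$y'_1\wedge\dots\wedge y'_r=c(y')\,y_1\wedge\dots\wedge y_r,\qquad c(y')\in L.$$
The $c(y')$ are the Pl\"ucker coordinates of the Hilbert point of $V$. Let $\Delta$ be the least effective divisor on $S$ such that all $c(y')$ lie in $H^0(S,\Delta)$.

It suffices to bound $\deg\Delta$ by a constant. Indeed, there are then finitely many possible Hilbert points. If $H$ and $H'$ give the same one, the two embeddings differ by an $L$-automorphism of $V$, which identifies $\cO_V(mH)$ with $\cO_V(mH')$.

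\medskip
{\bf Step 2: a section vanishing on $\Delta$.}

Put $D=\cM+\pi^*A_1$ and $z_0=x_0$. The functions $z/z_0$ with $z\in H^0(\cV,D)$ generate the field $\cF$. So we can choose $z_1,\dots,z_d\in H^0(\cV,D)$ such that the $u_i=z_i/z_0$ form a $p$-basis of $\cF$. Their Jacobian
$$J=z_0^{d+1}\,\mathrm du_1\wedge\dots\wedge\mathrm du_d$$
is a non-zero section of $K+(d+1)D$.

By (ii), there is a constant power $q>b$ of $p$ such that the $y_i$ are linearly independent over $L\cF^q$. Fix a basis $T\subset L$ of $L\cF^q$ over $\cF^q$, and choose $A_2$ with $T\subset H^0(S,A_2)$. The $\rho:=r|T|$ products $ty_i$, $t\in T$, are linearly independent over $\cF^q$.

Let $v$ run through the products of $J$ with a monomial of degree $(d+1)(q-1)-b$ in $z_0,\dots,z_d$. These are sections of $K+((d+1)q-b)D$. They span $\cF$ over $\cF^q$, since the degree of the monomial is at least $d(q-1)$. By (T2),
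$$\Tr_q(ty_iv)\in H^0\big(\cV,K+(d+1)D+\pi^*A_2\big).$$

Arrange these functions in a matrix with rows indexed by $(t,i)$ and columns by $v$. Suppose the rows satisfy a linear relation with coefficients $a_{t,i}\in\cF$. By (T1), the map $\Tr_q$ vanishes on $(\sum a_{t,i}^qty_i)\cF$. So $\sum a_{t,i}^qty_i=0$, and all $a_{t,i}$ are zero. Hence some $\rho$ columns have a non-zero determinant $W(y)$.

Define $W(y')$ with the same columns for every $y'$. All the $W(y')$ are sections of $\rho(K+(d+1)D+\pi^*A_2)$. The endomorphism $y_i\mapsto y_i'$ of $\bigoplus_iL\cF^qy_i$ has determinant $c(y')$ over $L\cF^q$. Its determinant over $\cF^q$ is the purely inseparable norm $c(y')^{|T|}$. So (T1) gives
$$W(y')^q=c(y')^{|T|}\,W(y)^q .$$
Along each component of $\Delta$, some $c(y')$ has a pole of order equal to the multiplicity of that component. Therefore the section $W(y)^q$ vanishes on $\pi^*\Delta$. We obtain
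$$0\neq w:=W(y)^{q\nu}\theta^{q\rho}\in H^0\big(\cV,R\cM+\pi^*(A_3-\Delta)\big),$$
where $R=q\nu\rho(d+1)$ is constant.

\medskip
{\bf Step 3: surjectivity of a trace map.}

Fix a constant power $Q$ of $p$ with
$$Q>\big(R+\nu(d+1)\big)\,m\,(H^n)+b.$$
Let $0\le a<\nu$ with $a\equiv1-Q \pmod\nu$, and put $R'=R+a(d+1)$. Then
$$w':=wJ^a\theta^{(a+Q-1)/\nu}\in H^0\big(\cV,(1-Q)K+R'\cM+\pi^*(A_4-\Delta)\big).$$
We claim that
\begin{equation}\label{equ: onto}
\Tr_Q(w'\,\cdot):H^0\big(V,(Q-R')M\big)\to H^0(V,M)
\end{equation}
is surjective, and that it remains so if $w'$ is multiplied by an element of $L^*$.

The zero divisor of $w'$ on $V$ is numerically equivalent to $R'mH$. Through each geometric point of $V$ passes a curve of $H$-degree at most $H^n$ not contained in this divisor, namely a component of a general linear section through the point. So $w'$ vanishes to order at most $R'm(H^n)<Q$ at each closed point of $V$. By (T3), it defines a surjection of sheaves
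$$\cG:=\mathrm{Fr}_{Q*}\cO_V(-R'M)\to\cO_V.$$

Let $I_l\subseteq H^0(V,lH)$ be the image of $H^0(V,\cG(lH))$. The $I_l$ form an ideal in the section ring of $H$. By (i), for $i,l\ge1$ we have
$$H^i(V,\cG(lH))=H^i\big(V,(Ql-R'm)H\big)=0.$$
So $\cG((n+1)H)$ is globally generated by Castelnuovo--Mumford regularity, and $I_{n+1}$ has no base point. As $L$ is infinite, $I_{n+1}$ contains $n+1$ sections without a common zero. Twist their Koszul complex by $mH$. Since $m>(n+1)^2$, no term has higher cohomology, so the complex is exact on global sections. Thus $I_m=H^0(V,M)$. The argument depends only on the zero divisor of $w'$ on $V$, so the claim is proved.

\medskip
{\bf Step 4: the bound.}

Fix a basis $T'$ of $L$ over $L^Q$. For $t\in T'$ and a monomial $x^\alpha$ of degree $Q-R'$, the product $w'tx^\alpha$ is a section of
$$(1-Q)K+Q\cM+\pi^*(A_5-\Delta).$$
Fix effective representatives of the finite group $\Pic(S)/Q\Pic(S)$. Write
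$$\Delta-A_5\sim Q\Theta+\Theta',$$
where $\Theta'$ is one of them. After multiplying $w'$ by a suitable element of $L^*$, all the products $w'tx^\alpha$ are sections of $(1-Q)K+Q(\cM-\pi^*\Theta)$. By (T2), their traces are sections of $\cM-\pi^*\Theta$.

As $Q-R'\ge b$, the $tx^\alpha$ span the source of \eqref{equ: onto} over $L^Q$. By (T1) and Step 3, these traces span $H^0(V,M)$ over $L$. Now \eqref{equ: minimal} gives $\deg\Theta\le0$. Hence $\deg\Delta\le\deg A_5+\deg\Theta'$, which is bounded by a constant. \qed

\subsection{Product-quotient realization}\label{Subsec: realization}
We use Rosenlicht's theorem in the following form: if $G=\Ga$ or $\Gm$ acts non-trivially on $X$, then $\sk(X)=\sk(X)^G(x)$ for a transcendental $x$ (cf. \cite[Thm.~1]{Po}). In particular, if $X_\eta$ is not ruled, then $G$ acts non-trivially on $C$.

\begin{proof}[Proof of Theorem~\ref{Thm: structure}]
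If $\Aut^0(X)$ is not an abelian variety, then by Chevalley's theorem it contains $G=\Ga$ or $\Gm$. This group acts non-trivially on $C$, so $C\simeq\p$, and $X$ is ruled. If $\Aut^0(X)$ is an abelian variety, then its quotient $\B^0(X/C)$ is an elliptic curve, and so is $C$. By Poincar\'e reducibility, some elliptic curve $G\subseteq\Aut^0(X)$ maps onto $\B^0(X/C)$.

In both cases, let $U$ be the open orbit of $G$ in $C$. Let $\Lambda$ be the stabilizer scheme of a point $c\in U$, and put $F=X_c$. The general fibre of $f$ is integral \cite[Cor.~7.3]{Ba}, so $F$ is integral. The action map $F\times G\to X_U$ is the base change of the $\Lambda$-torsor $G\to U$. This gives \eqref{equ: product-quotient}, after composing the action on $F$ with the inversion of $\Lambda$. As $G$ is commutative, a subgroup scheme of $\Lambda$ acting trivially on $F$ acts trivially on $X_U$. So the action on $F$ is faithful.
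\end{proof}

\section{Classification of surface fibrations}
In this section $f:X\to C$ is a relatively minimal surface fibration of arithmetic genus $g\ge1$.

\subsection{The relative automorphism group}
If the general fibre is smooth, $\Aut_C(X)$ is infinite exactly when $g=1$ and the Jacobian has infinitely many sections \cite[Thm.~5.1]{Gu}. Singular fibres add no new case.

\begin{Prop}\label{Prop: relative}
If the general fibre of $f$ is singular, then $\Aut_C(X)$ is finite.
\end{Prop}
\begin{proof}
We have $\Aut_C(X)\subseteq\Gamma_H$. For $g\ge2$ this holds because $\dim V=0$. For $g=1$ it holds because $\Pic^0(X_\eta)$ embeds in the Picard group of a cuspidal cubic and is therefore killed by $p$.

If $\Aut_C(X)$ were infinite, Corollary~\ref{Cor: Gamma} would give a non-trivial smooth connected group acting on $X$ over $C$. By \S~\ref{Subsec: realization} it contains neither $\Ga$ nor $\Gm$, so it is an abelian variety. It would then act transitively on a general fibre, which would be smooth.
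\end{proof}

\subsection{Normal forms}
Let $F$ be a projective curve with an action of a finite subgroup scheme $\Lambda\subseteq G$. We use Brion's criterion \cite{Br3}: the surface $(F\times G)/\Lambda$ is smooth if and only if every $\Lambda$-orbit in $F$ is a Cartier divisor. Such a curve is called \emph{$\Lambda$-normal}.

\begin{Thm}\label{Thm: surfaces}
The relatively minimal surface fibrations with infinite $\B(X/C)$ are exactly the following ones, subject to $g\ge1$. In (B) and (C), $B$ is a smooth projective curve, $\varphi\in\sk(B)$, and $x$ is the coordinate on $\p$.
\begin{enumerate}[(A).]
\item $(F\times E)/\Lambda\to E/\Lambda$, where $\Lambda$ is a finite subgroup scheme of an elliptic curve $E$ and $F$ is a $\Lambda$-normal curve with faithful action.
\item The relatively minimal model of the function $t=P(x)+\varphi$ on $B\times\p$, where $P\neq0$ is an additive polynomial over $\sk$ and $P(x)+\varphi$ is irreducible over $\sk(B)$. Here $G=\Ga$ and $\Lambda=\ker P$.
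\item The relatively minimal model of the function $t=\varphi x^n$ on $B\times\p$, where $n\ge1$ and $\varphi x^n-1$ is irreducible over $\sk(B)$. Here $G=\Gm$ and $\Lambda=\mu_n$. If $\dv\varphi=\sum a_b\,b$, then, whether or not $p$ divides $n$,
\begin{equation}\label{equ: genus}
2g-2=n(2g(B)-2)+\sum_b\big(n-\gcd(n,a_b)\big).
\end{equation}
\end{enumerate}
The general fibre is smooth if $\Lambda$ is \'etale, and the converse holds if $g\ge2$.
\end{Thm}
\begin{proof}
Apply Theorem~\ref{Thm: main}. If $G$ is an elliptic curve, Brion's criterion gives (A), in both directions.

Let $G$ be affine. Then $B=F/\Lambda=X_U/G$ is normal. Every subgroup scheme of $\Lambda$ over an extension of $\sk$ is the product of a Frobenius kernel of $G$ and a subgroup of $\Lambda(\sk)$. So the generic stabilizer is defined over $\sk$, and it is trivial by faithfulness. Thus $\Spec\sk(F)$ is a $\Lambda$-torsor over $\sk(B)$.

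Since $H^1(\sk(B),G)=0$, this torsor is $\{P(x)+\varphi=0\}$ or $\{\varphi x^n=1\}$ inside $G_{\sk(B)}$. The equation is irreducible because $\sk(F)$ is a field. The generic fibre of $X_U\to B$ is then $G_{\sk(B)}$, and $f$ is the stated function.

Conversely, such a function is a $G$-equivariant morphism $B^\circ\times G\to G/\Lambda$ for an open subset $B^\circ\subseteq B$. Its fibres are integral, so it defines a fibration. Resolve the base points on $B\times\p$, which are fixed by $G$, and contract the $(-1)$-curves in fibres. The $G$-action passes to the relatively minimal model by Blanchard's lemma.

In case (C), the direct image of $\cO_{X_U}$ on $B$ is graded as $\bigoplus_{i\in\Z}\mathcal A_ix^i$. By normality, a function $\psi x^i$ with $\psi\in\sk(B)$ is regular exactly where $(\psi x^i)^n=\psi^n\varphi^{-i}t^i$ is. Hence $\mathcal A_i=\cO_B(-\lceil\frac in\dv\varphi\rceil)$. The direct image of $\cO_F$ is $\bigoplus_{i=0}^{n-1}\mathcal A_i$. Taking Euler characteristics gives \eqref{equ: genus}, because
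$$\sum_{i=0}^{n-1}\Big(\Big\lceil\frac{ia}n\Big\rceil-\frac{ia}n\Big)=\frac{n-\gcd(n,a)}2 .$$

Finally, if $\Lambda$ is \'etale, then so is $F\times G\to X_U$, and $F$ is smooth. If $F$ is smooth of genus at least two, then its automorphism scheme is \'etale.
\end{proof}

\begin{Exa}
Singular fibres occur for every $p>0$. Take $t=x^q+z^l$, where $q>1$ is a power of $p$ and $l>1$ is prime to $p$. The general fibre is a singular rational curve, and $\B(X/C)$ contains $\Ga\rtimes\Gm$.
\end{Exa}

\subsection{Quasi-elliptic fibrations}
Let $z$ be the coordinate on $B=\p$.

\begin{Thm}\label{Thm: quasi-elliptic}
A relatively minimal quasi-elliptic fibration has infinite $\ea(X/C)$ if and only if it is the Albanese fibration of a quasi-hyperelliptic surface, or it is isomorphic to the relatively minimal model of one of the following functions $t$. All of these models are quasi-elliptic.
$$\renewcommand{\arraystretch}{1.25}
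\begin{array}{c|c|c|l}
p&G&\Lambda&t\\ \hline
2,3&\Ga&\alpha_p&x^p+z^{5-p}\\
2,3&\Ga&\alpha_{p^2}&x^{p^2}+z^6+z\\
2&\Ga&\alpha_2&x^2+z+z^{-1}\\
2&\Ga&\alpha_2\times\Z/2\Z&x^4+x^2+z^2+z+\lambda z^{-2}\quad(\lambda\neq0)\\
2&\Gm&\mu_2&z(z-1)(z-\lambda)x^2\quad(\lambda\neq0,1)\\
3&\Gm&\mu_3&z(z-1)x^3\\
2&\Gm&\mu_4&z(z-1)x^4
\end{array}$$
\end{Thm}

For $p=3$, the three rational surfaces appear as $8_{\rm q}$, $6_{\rm q}$ and $2_{\rm q}$ in Stadlmayr's list \cite{St} of surfaces with vector fields.

By Proposition~\ref{Prop: relative}, we have to find the cases of Theorem~\ref{Thm: surfaces} in which $F$ is the cuspidal cubic. Then $p\in\{2,3\}$ and $F/\Lambda\simeq\p$.

\subsubsection{$G$ is an elliptic curve}
The class $K_X$ becomes trivial on $F\times G$, and the fibres of $f$ are rational. So $X$ is quasi-hyperelliptic and $f$ is its Albanese map. Conversely, every quasi-hyperelliptic surface is such a quotient by \cite{BM}.

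\subsubsection{$G=\Gm$}
Put $e_b=n/\gcd(n,a_b)$. By \eqref{equ: genus}, the condition $g=1$ reads $\sum(1-1/e_b)=2$. Irreducibility over $\sk(z)$ means that $n$ is the least common multiple of the $e_b$. So the $e_b>1$ are $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, with $n=2,3,4,6$ respectively.

We have $\sum a_b=0$, and we may multiply $x$ by a function of $z$, invert both $x$ and $t$, and change the coordinate $z$. This leaves the last three rows of the table and $t=z^2(z-1)^3x^6$. The latter equals $\xi^3-\zeta^2$ in the birational coordinates $\xi=z(z-1)x^2$ and $\zeta=z(z-1)^2x^3$. So it is the fibration in the first row.

If $p\nmid n$, then $F$ is smooth. If $p\mid n$, then $F$ is a purely inseparable cover of a tame cyclic cover of $\p$ with at most two branch points. Hence $F$ is rational and $f$ is quasi-elliptic.

\subsubsection{$G=\Ga$}
Let $u$ be a coordinate on the smooth locus $\mathbb A^1$ of $F$, so that $u^{-2}$ and $u^{-3}$ are coordinates at the cusp. By \cite[Prop.~6]{BM}, the automorphism scheme of $F$ consists of the following substitutions, with $b$ invertible:
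\begin{align*}
u&\mapsto a+bu+cu^3,&&c^3=0&&(p=3),\\
u&\mapsto a+bu+cu^2+du^4,&&c^4=d^2=0&&(p=2).
\end{align*}
As $\Lambda$ is unipotent, $b=1$ on $\Lambda$. Let $\Lambda_t\subseteq\Lambda$ be the subgroup scheme of translations, and put $\overline\Lambda=\Lambda/\Lambda_t$. This is isomorphic to an infinitesimal subgroup scheme of $\Ga$. Translations fix the cusp, but $\Lambda$ does not, since the reduced cusp is not a Cartier divisor. So $\overline\Lambda\neq1$.

For $p=3$ we get $\overline\Lambda\simeq\alpha_3$. For $p=2$, commutativity gives $cc'^2=c'c^2$ on $\overline\Lambda\times\overline\Lambda$, and hence $c^2=0$. So $\overline\Lambda$ has height one and $\overline\Lambda\simeq\alpha_2$. The vector field $u^2\partial_u$ fixes the cusp, so $d\neq0$ on $\overline\Lambda$.

After rescaling $u$, it follows that $\Lambda$ lies in the group of substitutions
$$u\mapsto u+a+c\,h(u),\qquad c^p=0,$$
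and surjects onto the coordinate $c$. Here $h=u^3$ if $p=3$, and $h=u^4$ or $u^4+u^2$ if $p=2$. The group law is
$$(a,c)(a',c')=(a+a'+c\,h(a'),\,c+c').$$
In particular $\Lambda_t\subseteq\ker h$, as $\Lambda$ is commutative.

For any such $\Lambda$, the orbit of the cusp is its orbit under $h\partial_u$. This is $\{u^{-3}=0\}$ if $p=3$ and $\{u^{-2}=0\}$ if $p=2$. So $F$ is $\Lambda$-normal. It remains to list these $\Lambda$ with their embeddings in $\Ga$. In each case, a function $x\in\sk(u)$ which is equivariant for the embedding, together with a generator $z$ of the invariants, yields the relation $P(x)=-\varphi(z)$. Signs are adjusted by rescaling $x$ and $t$.

\medskip
{\bf Case: $\Lambda_t$ is \'etale.}

The identity component $\Lambda^0\simeq\alpha_p$ is generated by $(h(u)+\lambda)\partial_u$ for some $\lambda\in\sk$. A translation of $u$ makes $\lambda=0$.
\begin{itemize}
\item If $h$ is a monomial, then $\Lambda_t=1$. Take $x=u/h(u)$ and $z=u^{-p}$. Then $x^p=z^{5-p}$.
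\item If $h=u^4+u^2$ and $\Lambda_t=1$, take $x=1/(u^2+u)$ and $z=1+u^{-2}$. Then $x^2=z+z^{-1}$.
\item If $h=u^4+u^2$ and $\Lambda_t=\{0,1\}$, scale the embedding so that it sends $u\mapsto u+1$ to $1$. Then $x=u^2+\beta/(u^2+u)$ is equivariant for some $\beta\neq0$. With $z=\beta^2/(u^2+u)^2$ we get $x^4+x^2=z^2+z+\beta^4z^{-2}$.
\end{itemize}

\medskip
{\bf Case: $\Lambda_t^0=\alpha_q$ with $q>1$.}

On $\Lambda^0$, the homomorphism $a^q$ is a scalar multiple of $c$. The scalar is non-zero, because $\mathrm{Lie}\,\Lambda$ has dimension one. So $c=\mu a^q$ with $\mu\neq0$, and $\Lambda^0=\Spec\sk[a]/(a^{pq})$ has the law $a+a'+\mu a^qh(a')$.

Suppose $p=2$ and $(h,q)$ is $(u^4,4)$ or $(u^4+u^2,2)$. The law is then $a+a'+\mu a^qa'^q$. For a homomorphism $\sum s_ia^i$ to $\Ga$, comparing coefficients of $a^qa'^q$ gives $s_1=0$. So $\Lambda^0$ does not embed in $\Ga$.

This leaves $q=p$ and $h=u^{6-p}$. After rescaling $u$,
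$$\Lambda=\{u\mapsto u+a+a^pu^{6-p}\mid a^{p^2}=0\}.$$
This group translates $u+u^6$ by $a$ if $p=2$, and by $a+a^6$ if $p=3$. It translates $u^p$ by $a^p$. Thus $\Lambda\simeq\alpha_{p^2}$. Up to scaling, its embeddings in $\Ga$ correspond to the functions $u+\beta u^p+u^6$ with $\beta\in\sk$. Translations of $u$ normalize $\Lambda$, and a suitable one removes $\beta$, up to adding an invariant function. With $x=u+u^6$ and $z=u^{p^2}$ we get $x^{p^2}=z^6+z$. This proves Theorem~\ref{Thm: quasi-elliptic}. \qed

\section{Non-minimal fibrations}\label{Sec: non-minimal}
We prove Theorem~\ref{Thm: sharp}. The second assertion of part (1) follows from the first and Theorem~\ref{Thm: structure}. A similar contrast between $\Fb$ and larger fields was found by Oguiso \cite{Og} for the finite generation of automorphism groups.

\subsection{Surfaces}
If $g\neq1$, the invariant class $(g-1)K_X+bX_c$ is big for $b\gg0$. So Lemma~\ref{Lem: key} applies to $\ea(X/C)$ with $N=N^1(X)_{\mathbb R}$.

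Let $g=1$, and let $X'$ be the relatively minimal model. Then $\ea(X/C)\subseteq\ea(X'/C)$. We may assume that $X\neq X'$ and that $\B(X/C)$ is infinite. This group preserves the non-empty finite set of reducible fibres, so $C\simeq\p$.

By Theorem~\ref{Thm: main}, we have $X'_U=(F\times G)/\Lambda$ with $G=\Ga$ or $\Gm$. Every divisor on $X'_U$ is linearly equivalent to a $G$-stable one. The $G$-stable irreducible curves are the reduced fibres of $X'_U\to F/\Lambda$. Hence the span $N$ of the components of fibres of $f$ has codimension one in $N^1(X)_{\mathbb R}$, and it equals $X_c^\perp$. So $\tau^*H-H\in N$ for all $\tau\in\ea(X/C)$, and Lemma~\ref{Lem: key} applies again. \qed

\subsection{The field $\Fb$}
Put $\Pi=\Aut_\sk(X)/\Aut^0(X)$. The subgroup $\Pi_0$ acting trivially on numerical classes of line bundles is finite, say of order $a$. Choose a finite field $\mathbb F_q$ over which $f$ is defined, and whose Frobenius $\phi$ acts trivially on these classes and on $\Pi_0$.

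For $\tau\in\Pi$, the element $\epsilon=\tau^{-1}\phi(\tau)$ lies in $\Pi_0$. So $\phi^a(\tau)=\tau\epsilon^a=\tau$. By Lang's theorem on torsors under connected groups over finite fields, every coset of $\Aut^0(X)$ therefore contains an automorphism defined over $\mathbb F_{q^a}$. The curve $C$ has only finitely many automorphisms over $\mathbb F_{q^a}$. Hence $\B^0(X/C)$ has finite index in $\B(X/C)$. \qed

\subsection{A non-isotrivial example}
Suppose that $\sk$ is not algebraic over a finite field. Then there is an elliptic curve $E$ with a point $\alpha\in E(\sk)$ of infinite order. For $n\ge3$, let $X$ be the blow-up of $E^n$ along the disjoint curves
$$Z_0=\{(x,0,0,0,\dots,0)\mid x\in E\},\qquad Z_1=\{(x,x,\alpha,0,\dots,0)\mid x\in E\}.$$
The first projection $f:X\to E$ is smooth, and $\kappa(X)=0$. The automorphism
$$(x_1,x_2,x_3,\dots,x_n)\mapsto(x_1+\alpha,\,x_2+x_3,\,x_3,\dots,x_n)$$
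preserves both curves. So $\B(X/E)$ contains the infinite group $\Z\alpha$.

The fibre $X_x$ is the blow-up of $E^{n-1}$ at two points with difference $v_x=(x,\alpha,0,\dots,0)$. Through its Albanese map, $X_x$ determines $v_x$ up to a group automorphism of $E^{n-1}$. If $x$ has finite order $e$, the Zariski closure of $\Z v_x$ is isomorphic to $\langle x\rangle\times E$, which has $e$ components. So fibres over torsion points of different orders are not isomorphic. Thus $f$ is not isotrivial, and $\B^0(X/E)$ is trivial. \qed

\end{document}
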